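\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title{Existence and nonexistence of $(m,n)$-generalized bent functions for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $m$, we decide whether an $(m,n)$-generalized bent function exists for all but finitely many $n$. We prove that there is no such function when $m$ and $n$ are both odd. For $m\equiv 2\pmod 4$, we prove that such functions do exist for all large odd $n$, provided that some odd power of $2$ has the form $\alpha\overline{\alpha}$ with $\alpha\in\Z[\zeta_m]$. This condition is also necessary, and for $m=2p^a$ it says that $2$ has odd order modulo $p$. The nonexistence result comes from a congruence modulo $3$. The main tool for existence is a way of imitating any orthogonal matrix over $\Z[1/2]$ by a single Fourier transform in more variables.
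\end{abstract}

\section{Introduction}\label{sec-intro}

Fix integers $m\ge 2$ and $n\ge 1$, and put $\zeta_m=e^{2\pi\sqrt{-1}/m}$. To a function $f:\Z_2^n\to\Z_m$ we attach the sums
\begin{equation}\label{eqn-F}
F(y):=\sum_{x\in\Z_2^n}\zeta_m^{f(x)}(-1)^{x\cdot y},\qquad y\in\Z_2^n,
\end{equation}
and we call $f$ an {\em $(m,n)$-generalized bent function} (GBF) if $|F(y)|^2=2^n$ for every $y$. The case $m=2$ gives the bent functions of Rothaus~\cite{Rothaus76}. Larger $m$ were considered by Schmidt~\cite{Schmidt09} in connection with CDMA codes, and Kumar, Scholtz and Welch~\cite{KSW85} had earlier studied the analogous functions from $\Z_m^n$ to $\Z_m$. An $(m,n)$-GBF exists whenever $4\mid m$, and whenever $m$ and $n$ are even~\cite{LFF17}. Three cases remain:
\begin{itemize}
\item[(i)] $m$ and $n$ are both odd;
\item[(ii)] $m\equiv 2\pmod 4$ and $n$ is odd;
\item[(iii)] $m$ is odd and $n$ is even.
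\end{itemize}

Liu, Feng and Feng~\cite{LFF17} excluded many such pairs, chiefly by showing that no element of $\Z[\zeta_m]$ has absolute value $2^{n/2}$; see also~\cite{LD15}. Leung and Wang~\cite{LW19} used vanishing sums of roots of unity. For odd $m$ with prime factors $p_1<p_2<\cdots$, they proved that an $(m,n)$-GBF can exist only if $m$ is not a prime power and $3p_1+p_2\le 2^n$. For $m=2p^a$ and $n$ odd, they proved that $p<2^{n-3}$ or $p=2^{n-2}-1$. They also excluded $n=3$ in cases (i) and (ii). Leung, Li and Mao~\cite{LLM23} carried this method further for small $n$, and in particular excluded $n=4$ for odd $m$. On the other hand, a construction of Do Duc~\cite{Duc19} gives GBFs in case (iii) for large $n$, unless $m$ is a prime power. In cases (i) and (ii) we know of no earlier example.

In this paper we settle case (i) completely, and case (ii) for all large $n$. Consider the following condition on $m$:
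\begin{equation}\label{eqn-star}
\alpha\overline{\alpha}=2^r\quad\text{for some $\alpha\in\Z[\zeta_m]$ and some odd $r\geq 1$.}\tag{$*$}
\end{equation}

\begin{theorem}\label{thm-main}
Let $m\ge 2$.
\begin{itemize}
\item[(a)] If $m$ is even and satisfies \eqref{eqn-star}, then an $(m,n)$-GBF exists for all sufficiently large odd $n$. Otherwise there is no $(m,n)$-GBF for any odd $n$.
\item[(b)] If $m$ is not a power of an odd prime, then an $(m,n)$-GBF exists for all sufficiently large even $n$. Otherwise there is no $(m,n)$-GBF for any even $n$.
\end{itemize}
\end{theorem}

Part (a) is the new result. Part (b) follows from~\cite{LFF17,Duc19} and is included to complete the picture. For instance, there is no $(15,n)$-GBF or $(21,n)$-GBF with $n$ odd, while $(14,n)$-GBFs and $(30,n)$-GBFs exist for all large $n$. We do not determine the least $n$ for which existence holds.

Section~\ref{sec-pre} collects the tools we need. Section~\ref{sec-non} contains the nonexistence results. In Section~\ref{sec-ex} we construct GBFs, finish the proof of Theorem~\ref{thm-main}, and give an application to functions from $\Z_m^n$ to $\Z_m$.

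\section{Basic tools and auxiliary results}\label{sec-pre}

\subsection{Fourier transforms and cyclotomic integers}\label{sec-pre1}

We identify $\Z_2^n$ with $\F_2^n$ and write $\mu_m$ for the group of $m$-th roots of unity. The {\em Fourier transform} of $B:\F_2^n\to\C$ is normalized as
\[
\widehat B(y):=2^{-n/2}\sum_{x\in\F_2^n}B(x)(-1)^{x\cdot y}.
\]
Thus an $(m,n)$-GBF amounts to a function $B=\zeta_m^f:\F_2^n\to\mu_m$ with $|\widehat B(y)|=1$ for all $y$. For $s$ prime to $m$, let $\sigma_s$ be the automorphism of $\Q(\zeta_m)$ with $\sigma_s(\zeta_m)=\zeta_m^s$. These automorphisms commute with each other, and $\sigma_{-1}$ is complex conjugation. We use two standard facts.

\begin{fact}[Inversion and Parseval]\label{fact1}
For all $B,B':\F_2^n\to\C$, the Fourier transform of $\widehat B$ is $B$, and
\[
\sum_y\widehat B(y)\widehat{B'}(y)=\sum_xB(x)B'(x).
\]
\end{fact}

\begin{fact}\label{fact2}
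Let $p$ be a prime with $p^a\mid m$, $a\ge1$, and put $\pi=1-\zeta_{p^a}$. Then $\pi\Z[\zeta_m]\cap\Z=p\Z$. If $s\equiv t\pmod{m/p^a}$, then $\sigma_s(x)\equiv\sigma_t(x)\pmod\pi$ for all $x\in\Z[\zeta_m]$.
\end{fact}

\subsection{Some auxiliary results on dyadic matrices}\label{sec-pre2}

Put $\D=\Z[1/2]$. This ring is dense in $\mathbb R$.

\begin{lemma}\label{lem-sos}
Every positive definite symmetric matrix $S$ over $\D$ equals $Z^TZ$ for some rectangular matrix $Z$ over $\D$.
\end{lemma}

\begin{proof}
For small $\delta>0$ we have $S-\delta I=S_0^TS_0$ with $S_0$ real. Choose $S_1$ over $\D$ so close to $S_0$ that each diagonal entry of $S-S_1^TS_1$ exceeds the sum of the absolute values of the other entries in its row. Then $S-S_1^TS_1$ is a sum of matrices $c\,vv^T$, where $0\le c\in\D$ and $v$ has the form $e_i$ or $e_i\pm e_j$ in the standard basis. If $c=k/4^u$ with $k,u$ nonnegative integers, then $c\,vv^T$ is the sum of $k$ copies of $(2^{-u}v)(2^{-u}v)^T$. Appending all these rows $2^{-u}v^T$ to $S_1$ gives $Z$.
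\end{proof}

We call a matrix over $\D$ with $d$ columns {\em primitive} if its rows generate the $\D$-module $\D^d$. The next lemma is a version of Witt's extension theorem in which extra coordinates are allowed.

\begin{lemma}\label{lem-witt}
Let $A$ and $C$ be primitive matrices over $\D$ with $A^TA=C^TC$. Then there is a rectangular matrix $V$ over $\D$ such that $V^TV=I$ and $VA$ consists of $C$ followed by zero rows.
\end{lemma}

\begin{proof}
The matrix $G=A^TA=C^TC$ is positive definite. Since $A$ is primitive, $A^TA_0=I$ for some $A_0$ over $\D$. Every matrix $A'=A_0+(I-A_0A^T)Y$ satisfies $A^TA'=I$, and the real matrix $Y=AG^{-1}$ gives $A'=AG^{-1}$. The same applies to $C$. Hence we can choose $A'$ and $C'$ over $\D$, as close as we like to $AG^{-1}$ and $CG^{-1}$, with $A^TA'=C^TC'=I$. Put
\[
P=CA'^T+C'A^T-C'GA'^T .
\]
Then $PA=C$ and $P^TC=A$. Let $L$ be the real column space of $A$. The matrix $P$ is as close as we like to $CG^{-1}A^T$, which vanishes on $L^\perp$. So we may assume that $\|Pv\|<\|v\|$ for all nonzero $v\in L^\perp$.

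The symmetric matrix $Q=I-P^TP$ satisfies $QA=0$, and it is therefore positive semidefinite with kernel $L$. As $A'^TA=I$, the matrix $Q+A'A'^T$ is positive definite. By Lemma~\ref{lem-sos}, it equals $Z_0^TZ_0$ for some $Z_0$ over $\D$. Let $\Pi=I-AA'^T$ and $Z=Z_0\Pi$. From $\Pi A=0$, $A'^T\Pi=0$ and $Q\Pi=Q$ we get $ZA=0$ and $Z^TZ=Q$. Thus $V=\left(\begin{smallmatrix}P\\ Z\end{smallmatrix}\right)$ has the required properties.
\end{proof}

Now let $W=\F_2^l$ with $l\ge2$. We regard functions on $W$ as column vectors, listing the points $w$ in increasing order of the integer $w_1+2w_2+\cdots+2^{l-1}w_l$.

\begin{definition}\label{def-circuit}
A {\em sign change} is the operator of multiplication by a function $W\to\{\pm1\}$. For $1\le i\le l$, the operator $H_i$ is given by
\[
(H_ib)(w)=2^{-1/2}\left(b(w^0)+(-1)^{w_i}b(w^1)\right),
\]
where $w^0$ and $w^1$ arise from $w$ by setting its $i$-th coordinate to $0$ and to $1$. A {\em circuit of length $k$} is a product of sign changes and exactly $k$ operators of the form $H_i$, in any order.
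\end{definition}

The $H_i$ are commuting symmetric involutions, and the circuits of even length form a group of orthogonal matrices. The following lemma is essentially due to Amy, Glaudell and Ross~\cite{AGR20}; we include the short proof.

\begin{lemma}\label{lem-circuit}
Let $V$ be a matrix over $\D$ with $2^l$ rows and $V^TV=I$. Then $V$ consists of the first columns of a circuit of even length.
\end{lemma}

\begin{proof}
Let $K\subseteq\{1,\dots,l\}$ and $H_K=\prod_{i\in K}H_i$. Take $w\in W$ with $w_i=0$ for all $i\in K$, and let $\varepsilon$ change the sign at $w$ only. Then $H_K\varepsilon H_K=I-2vv^T$, where $v$ is $2^{-|K|/2}$ times the indicator function of $w+\langle e_i:i\in K\rangle$.

For $K=\{i\}$, this operator exchanges and negates the entries at $w$ and $w+e_i$. It follows that all signed permutation matrices are circuits of even length. For $|K|=2$, it subtracts from each of four entries half of their sum. After conjugation by a permutation, these may be any four entries.

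It suffices to reduce the columns of $V$, one after another, to the standard basis vectors by these operations. Suppose that the first $j-1$ columns have been reduced. The $j$-th column is a unit vector that vanishes in the first $j-1$ rows, and we operate only on the other rows. Write this column as $z/2^e$ with $z$ integral and $e\geq0$. If $e\ge1$, then $\sum z_i^2\equiv0\pmod4$, so the odd entries of $z$ can be divided into groups of four. In each group, change one sign if necessary so that the sum is $2$ modulo $4$. Subtracting half of the sum then makes all four entries even. In this way $e$ is lowered by one. When $e=0$, a signed permutation completes the step.
\end{proof}

\section{Nonexistence results for $(m,n)$-GBFs}\label{sec-non}

We start with a congruence that holds for every $m$.

\begin{proposition}\label{prop-mod3}
Let $f$ be an $(m,n)$-GBF with $n$ odd. Then
\[
\sum_{x\in\Z_2^n}\zeta_m^{2f(x)}\equiv0\pmod{3\Z[\zeta_m]}.
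\]
\end{proposition}

\begin{proof}
Let $B=\zeta_m^f$ and $S=\sum_xB(x)^2$, and let $F$ be as in \eqref{eqn-F}. We evaluate $\sum_yF(y)^3\overline{F(y)}$ in two ways. Since $F(y)\overline{F(y)}=2^n$, Fact~\ref{fact1} gives
\[
\sum_yF(y)^3\overline{F(y)}=2^n\sum_yF(y)^2=4^nS.
\]
Cubing is additive modulo $3$, so $F(y)^3\equiv\sum_xB(x)^3(-1)^{x\cdot y}\pmod 3$. Applying Fact~\ref{fact1} to $B^3$ and $\overline B$, we obtain
\[
\sum_yF(y)^3\overline{F(y)}\equiv2^n\sum_xB(x)^3\overline{B(x)}=2^nS\pmod3.
\]
For odd $n$ we have $4^n-2^n\equiv-1\pmod3$. Hence $S\equiv0\pmod 3$.
\end{proof}

\begin{theorem}\label{thm-odd}
There is no $(m,n)$-GBF when $m$ and $n$ are both odd.
\end{theorem}

\begin{proof}
Suppose that $f$ is one. As $m$ is odd, $\sigma_2$ is defined, and the sum $S$ in Proposition~\ref{prop-mod3} equals $\sigma_2(F(0))$. Therefore $S\overline S=\sigma_2(2^n)=2^n$. Since $3$ divides $S$, the number $2^n/9$ is an algebraic integer, which is absurd.
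\end{proof}

\begin{remark}\label{rmk-odd}
For odd $n$, Theorem~\ref{thm-odd} removes all restrictions on the prime factors of $m$ from \cite[Corollary 3.5]{LW19}. It cannot be obtained from the equation $|F(y)|^2=2^n$ at a single $y$, since this equation is solvable for every $n$ when $7\mid m$ or $15\mid m$.
\end{remark}

The other two obstructions are known (see~\cite{LFF17}).

\begin{proposition}\label{prop-known}
Suppose that an $(m,n)$-GBF exists. Then $m$ is not a power of an odd prime. If $n$ is odd, then $m$ satisfies \eqref{eqn-star}.
\end{proposition}

\begin{proof}
If $m=p^a$ and $y\ne0$, then $F(y)\equiv\sum_x(-1)^{x\cdot y}=0\pmod{1-\zeta_m}$. By Fact~\ref{fact2}, $p$ divides $F(y)\overline{F(y)}=2^n$. For the second statement, take $\alpha=F(0)$.
\end{proof}

\section{Existence results for large $n$}\label{sec-ex}

The construction for odd $n$ has two parts. We first show that it is enough to find a circuit of odd length that sends a vector of $m$-th roots of unity to a vector whose entries all have absolute value $1$. We then obtain such a circuit from \eqref{eqn-star}.

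\subsection{From circuits to Fourier transforms}\label{sec-ex1}

In this subsection $m$ is even, so that $-1\in\mu_m$, and $W=\F_2^l$.

\begin{definition}\label{def-real}
A set $\cB$ of functions $W\to\C$ is {\em stable} if it is closed under sign changes and under translations of the argument. It is {\em realized in dimension $n$} if there is one map $T:\F_2^n\to W$ with the following property: for every $b\in\cB$, there is a function $B:\F_2^n\to\mu_m$ such that
\[
\widehat B(y)=\pm\, b(T(y))\quad\text{for all }y\in\F_2^n.
\]
The sign may depend on both $b$ and $y$.
\end{definition}

To apply an operator $H_i$ to a realized function, we must first get rid of these uncontrolled signs. For this we use a bipartite graph defined by a triangular system of equations, of the kind studied in~\cite{LaW01}. Let $\cJ$ be the set of nonempty subsets of $\{1,\dots,n\}$. For $J\in\cJ$, let $J^-$ be $J$ without its largest element. Put
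\[
X=\F_2\times\F_2^{\cJ},\qquad Y=\F_2^n\times\F_2^{\cJ}.
\]
We write $\xi=(x_\emptyset,(x_J)_{J\in\cJ})\in X$ and $\eta=(y,y')\in Y$, and we write $\xi\sim\eta$ if
\begin{equation}\label{eqn-graph}
x_J+y'_J=x_{J^-}\,y_{\max J}\quad\text{for all }J\in\cJ.
\end{equation}

\begin{lemma}\label{lem-graph}
The relation $\sim$ has the following properties.
\begin{itemize}
\item[(a)] For each $\xi\in X$ there are a vector $c_\xi$ and a matrix $\Lambda_\xi$ over $\F_2$ such that $\xi\sim(y,y')$ if and only if $y'=c_\xi+\Lambda_\xi y$.
\item[(b)] For each $\eta\in Y$ and $x\in\F_2$ there is exactly one $\xi=\xi^x(\eta)$ with $\xi\sim\eta$ and $x_\emptyset=x$.
\item[(c)] For each function $D:\F_2\times\F_2^n\to\F_2$ there are functions $\rho:X\to\F_2$ and $\kappa:Y\to\F_2$ such that $D(x_\emptyset,y)=\rho(\xi)+\kappa(\eta)$ whenever $\xi\sim\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear from \eqref{eqn-graph}. For (b), solve for $x_J$ by induction on $|J|$.

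For (c), put $y^J=\prod_{j\in J}y_j$. Define functions $\kappa_J$ on $Y$ by $\kappa_\emptyset=0$ and $\kappa_J=y'_J+\kappa_{J^-}y_{\max J}$. We claim that $x_\emptyset y^J=x_J+\kappa_J(\eta)$ whenever $\xi\sim\eta$. This is trivial for $J=\emptyset$. For $J\in\cJ$, induction and \eqref{eqn-graph} give
\[
x_\emptyset y^J=\left(x_{J^-}+\kappa_{J^-}(\eta)\right)y_{\max J}=x_J+\kappa_J(\eta).
\]
Now (c) follows, because $D(x_\emptyset,y)$ is the sum of $D(0,y)$ and some monomials $x_\emptyset y^J$.
\end{proof}

The next lemma is the heart of the construction. As with the bent rectangles of Agievich~\cite{Agievich08}, we define a function by prescribing its Fourier transform in part of the variables.

\begin{lemma}\label{lem-step}
Let $\cB$ be stable and realized in dimension $n$, and let $1\le i\le l$. Then
\[
\cB'=\{\varepsilon H_ib:\ b\in\cB,\ \varepsilon\text{ a sign change}\}
\]
is stable and is realized in dimension $n+2^{n+1}-1$.
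\end{lemma}

\begin{proof}
Translation by $e_j$ commutes with $H_i$ for $j\ne i$. The translate of $H_ib$ by $e_i$ is the image under $H_i$ of $w\mapsto(-1)^{w_i}b(w)$. Hence $\cB'$ is stable.

Let $T$ realize $\cB$, and put $t=|\cJ|=2^n-1$. The space $X\times Y$ has dimension $n+1+2t=n+2^{n+1}-1$. For $(u,\eta)\in X\times Y$ with $\eta=(y,y')$, define
\[
v(u,\eta)=\left(\xi^0(\eta)+\xi^1(\eta)\right)\cdot u\in\F_2,
\]
and let $T'(u,\eta)\in W$ arise from $T(y)$ by replacing its $i$-th coordinate with $v(u,\eta)$. We show that $T'$ realizes $\cB'$. As signs are free, it suffices to consider $H_ib$ for $b\in\cB$.

Since $\cB$ is closed under translations, there are functions $B_0,B_1:\F_2^n\to\mu_m$ and $D:\F_2\times\F_2^n\to\F_2$ with
\begin{equation}\label{eqn-D}
\widehat{B_x}(y)=(-1)^{D(x,y)}\,b(T(y)+xe_i)\qquad(x\in\F_2,\ y\in\F_2^n).
\end{equation}
Choose $\rho$ and $\kappa$ for $D$ as in Lemma~\ref{lem-graph} (c). For $\xi\in X$ and $(z,z')\in Y$, define
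\begin{equation}\label{eqn-newB}
B(\xi,z,z')=2^{-n/2}(-1)^{\rho(\xi)}\sum_{(y,y'):\ \xi\sim(y,y')}\widehat{B_{x_\emptyset}}(y)\,(-1)^{y\cdot z+y'\cdot z'}.
\end{equation}
By Lemma~\ref{lem-graph} (a) and Fact~\ref{fact1},
\[
B(\xi,z,z')=(-1)^{\rho(\xi)+c_\xi\cdot z'}\,B_{x_\emptyset}(z+\Lambda_\xi^Tz').
\]
Thus $B$ takes its values in $\mu_m$.

We compute $\widehat B(u,\eta)$ from \eqref{eqn-newB}. Summation over $(z,z')$ picks out the term $(y,y')=\eta$ and contributes a factor $2^{n+t}$. Using \eqref{eqn-D} and Lemma~\ref{lem-graph} (b) and (c), we get
\begin{align*}
\widehat B(u,\eta)&=2^{-1/2}\sum_{\xi:\ \xi\sim\eta}(-1)^{\rho(\xi)+\xi\cdot u}\,\widehat{B_{x_\emptyset}}(y)\\
&=2^{-1/2}(-1)^{\kappa(\eta)}\sum_{x\in\F_2}(-1)^{\xi^x(\eta)\cdot u}\,b(T(y)+xe_i)\\
&=\pm\,2^{-1/2}\left(b(T(y))+(-1)^{v(u,\eta)}\,b(T(y)+e_i)\right).
\end{align*}
Whether the $i$-th coordinate of $T(y)$ is $0$ or $1$, the last expression is $\pm(H_ib)(T'(u,\eta))$. Since $T'$ does not depend on $b$, the lemma follows.
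\end{proof}

\begin{proposition}\label{prop-circuit}
Let $m$ be even, let $b:W\to\mu_m$, and let $U$ be a circuit of odd length. If every entry of $Ub$ has absolute value $1$, then an $(m,n)$-GBF exists for some odd $n$.
\end{proposition}

\begin{proof}
The set $\cB_0$ of all functions $W\to\mu_m$ is stable. It is realized in dimension $2l$ by $T(y,y')=y'$, because the Fourier transform of $b_0(x)(-1)^{x\cdot x'}$ is $b_0(y')(-1)^{y\cdot y'}$ for any $b_0\in\cB_0$. Apply Lemma~\ref{lem-step} once for each factor $H_i$ of $U$, from right to left. Each application changes the parity of the dimension. We arrive at a set that contains $Ub$ and is realized in some odd dimension $n$. So there is a function $B:\F_2^n\to\mu_m$ such that every value of $\widehat B$ is, up to sign, an entry of $Ub$.
\end{proof}

\subsection{A quadratic relation}\label{sec-ex2}

In this subsection $m=2h$ with $h$ odd, and $m$ satisfies \eqref{eqn-star}. Then $\Z[\zeta_m]=\Z[\zeta_h]$, and $h>1$ because $2^r$ is not a square in $\Z$. Put
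\[
R=\D[\zeta_h],\qquad\Omega=\{g\in R:\ g\overline g=2\}.
\]
The element $\beta=\alpha/2^{(r-1)/2}$ lies in $\Omega$. For $x\in R$ we write $[x]=x\otimes x$ in the commutative ring $R\otimes_{\D}R$. Note that $[xy]=[x][y]$.

For units $s,t$ modulo $h$, let $\phi_{s,t}$ be the ring homomorphism from $R\otimes_\D R$ to $R$ with $\phi_{s,t}(x\otimes y)=\sigma_s(x)\sigma_t(y)$. If $\omega_1,\dots,\omega_d$ is a $\D$-basis of $R$, then the matrix $(\sigma_s(\omega_j))$ is nonsingular. Hence an element of $R\otimes_\D R$ is zero as soon as all $\phi_{s,t}$ vanish on it.

\begin{lemma}\label{lem-gram}
For some power $N$ of $2$, there are $a_1,\dots,a_N\in\mu_h$ and $g_1,\dots,g_N\in\Omega$ such that
\begin{equation}\label{eqn-gram}
\sum_{j=1}^N[g_j]=2\sum_{j=1}^N[a_j],
\end{equation}
and such that the $a_j$ generate $R$ as a $\D$-module, as do the $g_j$.
\end{lemma}

\begin{proof}
By a {\em relation} we mean an identity
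\[
\sum_{g\in\Omega}n_g[g]=2\sum_{a\in\mu_h}k_a[a]
\]
with integer coefficients, almost all zero. Applying $\phi_{1,-1}$ shows that $\sum n_g=\sum k_a$. We call this number the {\em weight} of the relation. The weights of all relations form an ideal of $\Z$. For every $g\in\Omega$ we have the relation
\begin{equation}\label{eqn-orbit}
\sum_{a\in\mu_h}[ga]=2\sum_{a\in\mu_h}[a]
\end{equation}
of weight $h$. Indeed, $\phi_{s,t}$ maps both sides to $2h$ if $s+t\equiv0\pmod h$, and to $0$ otherwise.

\medskip\noindent{\bf Claim.} For each prime $p\mid h$, there is a relation of weight prime to $p$.

\medskip
Write $h=p^{\nu}h'$ with $p\nmid h'$, and put
\[
\theta=\tfrac12[\beta],\qquad E=\sum_{a\in\mu_{h'}}[a].
\]
Let $\Sigma$ be the set of pairs $(s,t)$ of units modulo $h$ with $s+t\equiv0\pmod{h'}$. Then $\phi_{s,t}(E)=0$ for $(s,t)\notin\Sigma$. The polynomial
\[
P(X)=\prod_{(s,t)\in\Sigma}\left(X-\phi_{s,t}(\theta)\right)
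\]
is Galois invariant, so it lies in $\D[X]$. All $\phi_{s,t}$ vanish on $P(\theta)E$, whence $P(\theta)E=0$. For $(s,t)\in\Sigma$, Fact~\ref{fact2} gives
\[
\phi_{s,t}(\theta)\equiv\tfrac12\sigma_s(\beta)\sigma_{-s}(\beta)=1\pmod{(1-\zeta_{p^\nu})R}.
\]
Therefore $P(X)\equiv(X-1)^{|\Sigma|}\pmod{p\D[X]}$.

As $p$ is odd, $P(X)$ and $P(-X)$ are coprime modulo $p$. Their resultant $c\in\D$ is thus not divisible by $p$, and $c=u_1(X)P(X)+u_2(X)P(-X)$ for some $u_1,u_2\in\D[X]$. Add this equation to the one obtained by replacing $X$ with $-X$. With $u(X)=u_1(X)+u_2(-X)$, the result is
\[
2c=u(X)P(X)+u(-X)P(-X).
\]
So the even part of the polynomial $uP$ is the constant $c$. After multiplying $u$ and $c$ by a power of $2$, we may write
\[
u(X)P(X)=c-\sum_{e\text{ odd}}c_eX^e\qquad\text{with $c,c_e\in\Z$ and $p\nmid c$.}
\]
It follows that $\sum_ec_e\theta^eE=cE$. For odd $e$, the element $\beta_e=\beta^e/2^{(e-1)/2}$ lies in $\Omega$ and satisfies $[\beta_e]=2\theta^e$. Hence
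\[
\sum_{e\text{ odd}}c_e\sum_{a\in\mu_{h'}}[\beta_ea]=2c\sum_{a\in\mu_{h'}}[a].
\]
This relation has weight $ch'$, which proves the claim.

\medskip
By the claim and \eqref{eqn-orbit}, there is a relation of weight $1$. Adding enough relations of the form \eqref{eqn-orbit}, we make all its coefficients nonnegative, and make $k_a$ and $n_{\beta a}$ positive for all $a\in\mu_h$. The weight is still $1$ modulo $h$. There are arbitrarily large powers $N$ of $2$ with $N\equiv1\pmod h$, so further copies of \eqref{eqn-orbit} bring the weight to such an $N$. This gives \eqref{eqn-gram}. The $a_j$ include all of $\mu_h$, and the $g_j$ include all of $\beta\mu_h$. Both sets generate $R$, since $\beta$ is a unit of $R$.
\end{proof}

For example, if $h=7$ and $\alpha=(1+\sqrt{-7})/2$, then
\[
4[\alpha^3/2]+4[\overline\alpha^3/2]-[\alpha]-[\overline\alpha]=12[1]
\]
is a relation of weight $6$.

\subsection{The existence theorem and its consequences}\label{sec-ex3}

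\begin{theorem}\label{thm-ex}
Suppose that $m\equiv2\pmod4$ satisfies \eqref{eqn-star}. Then an $(m,n)$-GBF exists for all sufficiently large odd $n$.
\end{theorem}

\begin{proof}
Take $N=2^k$ and the vectors $\mathbf a=(a_1,\dots,a_N)$ and $\mathbf g=(g_1,\dots,g_N)$ from Lemma~\ref{lem-gram}. Fix a $\D$-basis $\omega_1,\dots,\omega_d$ of $R$. Let $A$ be the $2N\times d$ matrix whose rows are the coordinate vectors of the entries of $(\mathbf a,\mathbf a)$. Let $C$ be the corresponding $N\times d$ matrix for $\mathbf g$. Both matrices are primitive. Written in the basis $\omega_i\otimes\omega_j$, Equation~\eqref{eqn-gram} says that $C^TC=A^TA$.

Let $V$ be given by Lemma~\ref{lem-witt}. Appending zero rows, we may assume that $V$ has $2^l$ rows, where $l\ge k+1\geq 2$. By Lemma~\ref{lem-circuit}, $V$ consists of the first $2N$ columns of a circuit $U_0$ of even length on $W=\F_2^l$. Multiplying the equation $VA=\left(\begin{smallmatrix}C\\0\end{smallmatrix}\right)$ on the right by $(\omega_1,\dots,\omega_d)^T$, we find that
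\[
U_0\,(\mathbf a,\mathbf a,0,\dots,0)^T=(\mathbf g,0,\dots,0)^T.
\]

Now put
\[
b=(\mathbf a,\mathbf a,\dots,\mathbf a)^T,\qquad U=(H_{k+1}\cdots H_l)\,U_0\,(H_{k+2}\cdots H_l).
\]
The function $b:W\to\mu_m$ depends only on $w_1,\dots,w_k$, and $U$ has odd length. The three factors of $U$, from right to left, send $b$ successively to
\[
2^{(l-k-1)/2}(\mathbf a,\mathbf a,0,\dots,0)^T,\quad 2^{(l-k-1)/2}(\mathbf g,0,\dots,0)^T,\quad 2^{-1/2}(\mathbf g,\mathbf g,\dots,\mathbf g)^T.
\]
Every entry of the last vector has absolute value $1$. By Proposition~\ref{prop-circuit}, an $(m,n)$-GBF exists for some odd $n$. Finally, if $B$ defines an $(m,n)$-GBF, then $B(x)(-1)^{z_1z_2}$ defines an $(m,n+2)$-GBF.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
All the nonexistence statements are contained in Theorem~\ref{thm-odd} and Proposition~\ref{prop-known}. Existence in (a) is Theorem~\ref{thm-ex} if $m\equiv2\pmod4$. If $4\mid m$, start from the function $(1,\sqrt{-1})$ on $\F_2$ and add variables in pairs as above.

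For existence in (b), let $n=2k$. If $m$ is even, take $B(x,x')=(-1)^{x\cdot x'}$. Otherwise $m$ has distinct prime factors $p$ and $q$. We argue as in \cite[Section 4]{Duc19}, using the spreads of Dillon~\cite{Dillon74}. If $2^k\ge(p-1)(q-1)$, then $2^k$ is a nonnegative integer combination of $p$ and $q$. So there are $c_1,\dots,c_{2^k}\in\mu_m$ with sum $0$. Put $c_0=1$, and let $L_0,\dots,L_{2^k}$ be the one-dimensional $\F_{2^k}$-subspaces of $\F_{2^k}^2\cong\F_2^n$. Both the $L_j$ and the $L_j^\perp$ partition the nonzero vectors. Hence $B=\sum_jc_j1_{L_j}$ and $\widehat B=\sum_jc_j1_{L_j^\perp}$ take their values in $\mu_m$.
\end{proof}

Condition \eqref{eqn-star} is easy to check in many cases. We write $\ord_p(2)$ for the order of $2$ modulo an odd prime $p$. It is odd, for instance, whenever $p\equiv7\pmod8$.

\begin{corollary}\label{coro-explicit}
Let $m\equiv2\pmod4$.
\begin{itemize}
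\item[(a)] If $\ord_p(2)$ is odd for some odd prime $p\mid m$, or if $15\mid m$, then an $(m,n)$-GBF exists for all sufficiently large $n$.
\item[(b)] Let $m=2p^a$ with $p$ an odd prime and $a\geq1$. Then an $(m,n)$-GBF exists for some odd $n$ if and only if $\ord_p(2)$ is odd.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $r=\ord_p(2)$ is odd, and let $\chi$ be a character of order $p$ of $\F_{2^r}^*$. The Gauss sum $\alpha=\sum_{x\ne0}\chi(x)(-1)^{\mathrm{Tr}(x)}$ lies in $\Z[\zeta_p]$ and satisfies $\alpha\overline\alpha=2^r$. If $15\mid m$, then $\alpha=(\sqrt5+\sqrt{-3})/2$ lies in $\Z[\zeta_{15}]$ and satisfies $\alpha\overline\alpha=2$. This proves (a).

For (b), it remains to consider the case that $\ord_p(2)$ is even. As $(\Z/p^a\Z)^*$ is cyclic, $-1$ is then a power of $2$ modulo $p^a$. Hence each prime ideal $\mathfrak p$ above $2$ in $\Z[\zeta_{p^a}]$ is fixed by complex conjugation. It is also unramified, so $\alpha\overline\alpha=2^r$ implies $r=2v_{\mathfrak p}(\alpha)$. Thus \eqref{eqn-star} fails.
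\end{proof}

\begin{remark}\label{rmk-ex}
By \cite[Theorem 3.8]{LW19}, a $(2p^a,n)$-GBF with $n$ odd requires $n$ to be large in terms of $p$. Corollary~\ref{coro-explicit} (b) shows that, when $\ord_p(2)$ is odd, no such result can cover all odd $n$.
\end{remark}

We also obtain GBFs in the sense of Kumar, Scholtz and Welch~\cite{KSW85}, in the one case that their constructions do not cover. Li et al.\ have recently found examples in that case; we rely on the account in \cite[Section 1.1]{YD26}.

\begin{corollary}\label{coro-ksw}
Suppose that $m\equiv2\pmod4$ satisfies \eqref{eqn-star}. Then for all sufficiently large odd $n$, there is a function $f:\Z_m^n\to\Z_m$ with $\left|\sum_x\zeta_m^{f(x)-x\cdot y}\right|^2=m^n$ for all $y\in\Z_m^n$.
\end{corollary}

\begin{proof}
Write $m=2h$ and identify $\Z_m^n$ with $\Z_2^n\times\Z_h^n$. Let $B$ define an $(m,n)$-GBF, and take $\zeta_m^{f(x,z)}=B(x)\zeta_h^{z\cdot z}$. Each of the sums in question is the product of a sum \eqref{eqn-F} and $n$ quadratic Gauss sums of absolute value $\sqrt h$.
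\end{proof}

\begin{remark}\label{rmk-open}
The proof of Theorem~\ref{thm-ex} is constructive, but the value of $n$ that it yields is enormous, since every use of Lemma~\ref{lem-step} exponentiates the dimension. The least odd $n$ remains unknown, even for $m=14$. For odd $m$ and even $n$, there remains a gap between the necessary condition $3p_1+p_2\le2^n$ of~\cite{LW19} and the sufficient condition of~\cite{Duc19}, namely that $2^{n/2}$ is a nonnegative integer combination of the prime factors of $m$.
\end{remark}

\end{document}
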